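# Vanishing theorems for non-simple blow-up of the singular Liouville equation: a counterexample and a short proof of the sharp statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aprile, Wei and Zhang state that at a non-simple blow-up point of $\Delta u+|z|^{2N}He^u=0$, the Hessian and many higher derivatives of the normalised coefficient tend to zero. We show that their hypotheses, as printed, are never satisfied. With the intended mass bound, the conclusions are false, by an explicit example. We then give a short proof of the statement that does hold. For $N\ge2$, the Laplacian of $\log H$ tends to zero, with a rate. For $N=1$, there is a single relation between the first and second derivatives. There are no other constraints on the limiting coefficient.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, write $z=x_1+ix_2$ and $\partial=\partial/\partial z$, and let $B_r=\{|z|<r\}$. Fix an integer $N\ge1$. After scaling the domain to $B_1$, we consider solutions $u_k\in C^2(B_1)\cap C(\overline B_1)$ of

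$$\Delta u_k+|z|^{2N}H_ke^{u_k}=0\quad\text{in }B_1.\tag{1}$$

We call $(u_k,H_k)$ a *non-simple sequence* if the following hold, with bounds independent of $k$.

- **(A1)** $\|H_k\|_{C^{N+2}(\overline B_1)}\le C$, $H_k\ge1/C$, and $\operatorname{osc}_{\partial B_1}u_k\le C$.
- **(A2)** $\int_{B_1}|z|^{2N}H_ke^{u_k}\le C$.
- **(A3)** $u_k$ is bounded above on compact subsets of $B_1\setminus\{0\}$.
- **(A4)** There are points $z_k\to0$ with $u_k(z_k)+2(N+1)\log|z_k|\to+\infty$.

Conditions (A3) and (A4) say that the origin is the only blow-up point and that the spherical Harnack inequality fails there.

Let $\bar u_k$ be the mean of $u_k$ on $\partial B_1$. Let $\phi_k$ be the harmonic function with boundary values $u_k-\bar u_k$, and put

$$h_k=H_ke^{\phi_k}.$$

### Previous results

Kuo–Lin [KL] and Bartolucci–Tarantello [BT] showed that a non-simple sequence has $N+1$ bubbles, asymptotically at the vertices of a regular polygon. Wei and Zhang state that $\nabla\log h_k(0)\to0$ [WZ1, WZ2] and that $\Delta\log H_k(0)\to0$ [WZ3]. The main theorems of D'Aprile–Wei–Zhang [DWZ1, Theorems 1.1 and 1.2] assert that, along a subsequence,

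$$
\begin{aligned}
&D^2\log h_k(0)\to0 &&\text{for every }N\ge1,\\
&D^\alpha\log h_k(0)\to0 &&\text{for }1\le|\alpha|\le2^M+1,\text{ if }N\ge2^{M+1},\ M\ge0.
\end{aligned}\tag{V}
$$

Their argument compares $u_k$ with $N+1$ different entire solutions through a long sequence of pointwise estimates.

For $N=1$, the Dirichlet problem with a fixed coefficient having a critical point at $0$ is treated by Pohozaev identities in [DWZ1, §7] and [DWZ2]. Both papers remark that the method fails for $N\ge2$.

The recent paper [DWZ3] restates the second line of (V) as its Theorem 1.5. For odd $N$, it constructs non-simple sequences whose first non-vanishing derivative has order $(N+3)/2$. It leaves a range of intermediate orders open (Remark 1.7). It also notes that the statement of [WZ3] needs an extra hypothesis when $N=1$ (Remark 1.8).

### What is new

In [DWZ1], the mass bound is printed as $\int H_ke^{u_k}\le C$, without the weight $|z|^{2N}$. Section 2 shows in a few lines that this excludes blow-up at the origin, so the printed theorems hold vacuously. The intended hypothesis is (A2), as in [DWZ1, §7] and [DWZ3].

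**Under the intended hypothesis, (V) cannot be proved, because it is false.**

**Theorem 1.** *For $N\ge1$ and $k\ge3$, put*

$$H_k=H=8|N+1+Nz|^2,\qquad u_k=-2\log\Big(k^{-2}|1+z|^2+|kz^{N+1}-1-z|^2\Big).$$

*This is a non-simple sequence, and for every $m\ge1$,*

$$\frac{\partial^m\log h_k}{\partial x_1^m}(0)\longrightarrow2(-1)^{m-1}(m-1)!\Big(\frac N{N+1}\Big)^m\ne0.$$

Thus both lines of (V) fail along every subsequence, and so does the assertion $\nabla\log h_k(0)\to0$. The following theorem replaces them.

**Theorem 2.** *Let $(u_k,H_k)$ be a non-simple sequence.*

*(a) If $N\ge2$, then $\Delta\log H_k(0)=O(|z_k|)$.*

*(b) If $N=1$, then*
$$\frac{\partial^2h_k(0)}{h_k(0)}+\frac{\bar z_k}{4z_k}\,\Delta\log H_k(0)\longrightarrow0.$$

*(c) If $N\ge1$ and $D^\alpha\Delta\log H_k(0)=0$ for all $k$ and all $0\le|\alpha|\le N-1$, then $\partial^{N+1}h_k(0)\to0$.*

Part (a) gives a new proof, with a rate, of the Laplacian vanishing theorem for $N\ge2$. It is independent of [WZ3], whose argument uses the vanishing of the gradient. Parts (a) and (b) are sharp in the following sense.

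**Theorem 3.** *Let $h\in C^\infty(\overline B_1)$ be positive. There is a non-simple sequence with $h_k\to h$ in $C^2$ near $0$ if and only if*

$$
\begin{cases}
\Delta\log h(0)=0,&N\ge2,\\
|\Delta\log h(0)|=4|\partial^2h(0)|/h(0),&N=1.
\end{cases}\tag{2}
$$

*In that case one can take $u_k$ constant on $\partial B_1$ and $H_k=h_k\to h$ in $C^\infty(\overline B_1)$.*

For $N\ge2$, every order of vanishing therefore occurs, which settles the range left open in [DWZ3]. For $N=1$, the choice $h=e^{x_1^2}$ shows that even the Laplacian need not vanish. As in (V), the coefficient in Theorem 3 may depend on $k$. We do not address existence for the Dirichlet problem with a fixed coefficient.

### Tools

The proof of Theorem 2 uses one integral identity. It needs no linearised operator and no expansion of the bubbles. Apart from standard elliptic estimates, it uses only two results of Brezis and Merle [BM, Theorems 1 and 3].

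**(BM1)** If $-\Delta w=g$ in $B_r$, $w=0$ on $\partial B_r$ and $\|g\|_{L^1}\le\pi$, then $\int_{B_r}e^{2|w|}\le C(r)$.

**(BM2)** Let $-\Delta v_k=V_ke^{v_k}$ in a bounded domain, with $0\le V_k\le C$ and $\int e^{v_k}\le C$. Suppose $v_k(y_0)\to+\infty$ at an interior point $y_0$. Then, along a subsequence, $V_ke^{v_k}$ converges as a measure to a finite sum of point masses. Each mass is at least $4\pi$, and one of them is at $y_0$.

Theorem 3 also uses an existence theorem of Esposito, Grossi and Pistoia, stated in Section 4.

## 2. The printed hypothesis and the counterexample

**Lemma 4.** *Let $-\Delta v=Ve^v$ in $B_r$, with $0\le V\le\Lambda$, $\int_{B_r}Ve^v\le\pi$, and $v\le M$ on $\partial B_r$. Then $v\le C(r,\Lambda,M)$ in $B_r$.*

*Proof.* Let $w$ be the Green potential of $Ve^v$ in $B_r$. Then $v\le M+w$. By (BM1), $Ve^v$ is bounded in $L^2$, so $w$ is bounded. ∎

**The printed hypothesis.** Assume (A1), (A3) and $\int_{B_1}H_ke^{u_k}\le C$. For a small fixed $r$,
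$$\int_{B_r}|z|^{2N}H_ke^{u_k}\le Cr^{2N}\le\pi.$$
By Lemma 4, $u_k$ is bounded above in $B_r$. Hence (A4) cannot hold.

**Proof of Theorem 1.** We use Liouville's classical formula. If $A_1,A_2$ are holomorphic with no common zero, then $u=-2\log(|A_1|^2+|A_2|^2)$ satisfies
$$-\Delta u=8|A_1A_2'-A_1'A_2|^2e^u.$$
Take $Q=1+z$, $A_1=Q/k$ and $A_2=kz^{N+1}-Q$. These have no common zero, and
$$A_1A_2'-A_1'A_2=z^N\big((N+1)Q-zQ'\big)=z^N(N+1+Nz).$$
This proves (1). Also $H\ge8$ on $\overline B_1$.

On compact subsets of $\mathbb C\setminus\{0\}$ we have, with all derivatives,
$$u_k+4\log k\longrightarrow-4(N+1)\log|z|.$$
This gives (A1) and (A3), and shows that $\phi_k\to0$ uniformly. It also gives (A2), because the mass equals $-\int_{\partial B_1}\partial_\nu u_k\to8\pi(N+1)$.

Let $z_k\in(0,1)$ solve $kz_k^{N+1}=1+z_k$. Then $z_k\to0$ and
$$z_k^{2N+2}e^{u_k(z_k)}=\frac{k^2}{(1+z_k)^2}\to\infty,$$
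which is (A4).

Finally, all derivatives of the harmonic functions $\phi_k$ tend to zero at $0$, and $\log H(x_1,0)=\log8+2\log(N+1+Nx_1)$. Differentiating gives the stated limits. ∎

**Remarks.**

1. The function $u_k-\phi_k-\bar u_k$ solves the Dirichlet problem of [DWZ3] with $\lambda_k=e^{\bar u_k}$ and coefficient $He^{\phi_k}$. This coefficient converges smoothly to $H$. So Dirichlet data do not restore (V).

2. For $N\ge2$, the same proof with $Q=1+z^2$ gives $H=8|N+1+(N-1)z^2|^2$. Here the gradient and Laplacian of $\log H$ vanish at $0$, but its Hessian does not.

3. Section 4 of [DWZ1] starts from the estimate $\nabla\log h_k(0)=O(\delta_k+\delta_k^{-1}\mu_ke^{-\mu_k})$, quoted from [WZ1]. In their notation, our example has $\delta_k\asymp k^{-1/(N+1)}$ and $e^{\mu_k}\asymp k^2$. So this input already fails.

## 3. Proof of Theorem 2

It suffices to show that every subsequence has a further subsequence on which the conclusions hold. We therefore pass to subsequences freely.

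### Step 1. The identity

Put $D=B_{1/2}$ and $\rho_k=|z|^{2N}H_ke^{u_k}$. Let $\mu_k$ be the measure on $D$ with density $\rho_k/(8\pi)$. Green's formula reads

$$u_k(z)=\bar u_k+\phi_k(z)+\int_{B_1}G(z,w)\rho_k(w)\,dw,\qquad G(z,w)=\frac1{2\pi}\log\frac{|1-z\bar w|}{|z-w|}.\tag{3}$$

Hence, in $D$,
$$\rho_k(z)=|z|^{2N}\exp\Big(f_k(z)-4\int\log|z-w|\,d\mu_k(w)\Big),$$
where $f_k=\bar u_k+\log h_k+R_k$ and
$$R_k(z)=4\int\log|1-z\bar w|\,d\mu_k(w)+\int_{B_1\setminus D}G(z,w)\rho_k(w)\,dw.$$
The functions $\phi_k$ and $R_k$ are harmonic and locally uniformly bounded in $D$. So $\partial f_k$ is bounded in $C^{N+1}_{\rm loc}(D)$, and $\Delta f_k=\Delta\log H_k$. Differentiation gives
$$\partial\rho_k=\rho_k\Big(\frac Nz+\partial f_k-2\int\frac{d\mu_k(w)}{z-w}\Big).$$

Let $\xi$ be any function with $z^N\xi\in C_c^\infty(D)$. Then $\xi\rho_k\in C_c^1(D)$, so $\int\partial(\xi\rho_k)=0$. Symmetrising the double integral, we obtain

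$$\int\Big(\partial\xi+\frac{N\xi}z+\xi\,\partial f_k\Big)d\mu_k=\iint\frac{\xi(z)-\xi(w)}{z-w}\,d\mu_k(z)\,d\mu_k(w).\tag{4}$$

All integrals converge absolutely, since $|z|^{-2N}\rho_k$ is bounded for each $k$.

This symmetrised Pohozaev identity is familiar from mean field equations [OS] and, as the Ward identity, from Coulomb gases [AHM]. The test fields $1$ and $z^{-N}$ appear in [DWZ1, §7]. What makes $N\ge2$ accessible is the use of all the intermediate powers in Step 3.

### Step 2. Location of the mass

Put $\varepsilon=|z_k|$. We show that $R_k\to0$ locally uniformly in $D$, that $\mu_k\rightharpoonup(N+1)\delta_0$ on $\overline D$, and that

$$\int|z|^{-s}d\mu_k=O(\varepsilon^{-s})\quad(0\le s\le2N),\qquad\int z^{-N}\bar z\,d\mu_k=(N+1+o(1))\,z_k^{-N}\bar z_k.\tag{5}$$

This is a weak form of the polygon theorem of [KL, BT]. We derive it from (4).

Let $\nu_k$ be the image of $\mu_k$ under $y=z/z_k$, and put $v_k(y)=u_k(z_ky)+2(N+1)\log\varepsilon$. The density of $8\pi\nu_k$ is
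$$-\Delta v_k=|y|^{2N}H_k(z_ky)e^{v_k},$$
and $v_k(1)\to\infty$. Apply (BM2) on annuli exhausting $\mathbb C\setminus\{0\}$. Since the total mass is bounded, a diagonal argument gives
$$\nu_k\rightharpoonup\nu=\alpha_0\delta_0+\sum_{q\in S}\alpha_q\delta_q$$
against compactly supported functions on $\mathbb C$. Here $S\subset\mathbb C\setminus\{0\}$ is finite, $1\in S$, $\alpha_0\ge0$, and $\alpha_q>0$ for $q\in S$.

In (4), take $\xi(z)=z_k\eta(z/z_k)$, where $\eta\in C_c^\infty(\mathbb C)$ is holomorphic near $S\cup\{0\}$ and $\eta(0)=0$. The term containing $\partial f_k$ is $O(\varepsilon)$. The kernel $(\eta(y)-\eta(y'))/(y-y')$ is bounded, tends to zero at infinity, and is continuous near the support of $\nu\otimes\nu$. So we may pass to the limit.

The values $\eta'(0)$, $\eta'(q)$ and $\eta(q)$ are arbitrary. Comparing their coefficients gives, in turn,
$$\alpha_0^2=(N+1)\alpha_0,\qquad\alpha_q=1,\qquad\frac{N-2\alpha_0}q=\sum_{q'\in S\setminus\{q\}}\frac2{q-q'}.$$

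Following Stieltjes' classical device, put $P(y)=\prod_{q\in S}(y-q)$ and $n=|S|$. The last sum equals $P''(q)/P'(q)$. Thus $yP''-(N-2\alpha_0)P'$ has $n$ zeros and degree less than $n$, so it vanishes identically. Its leading coefficient gives $N-2\alpha_0=n-1\ge0$.

Since $\alpha_0\in\{0,N+1\}$, it follows that $\alpha_0=0$ and $n=N+1$. Then $yP''=NP'$ and $P(1)=0$ give $P=y^{N+1}-1$. Because $\alpha_0=0$, Lemma 4 applies on $B_{1/2}$. (Its boundary hypothesis holds because [BM, Theorem 3] also gives $v_k\to-\infty$ locally uniformly off $S\cup\{0\}$.) So $v_k$ is bounded above near $0$.

We now return to the original scale, where $\liminf\mu_k(B_r)\ge N+1$ for every $r>0$. If $\bar u_k$ were bounded below along a subsequence, (3) would give
$$\liminf u_k(z)\ge-C-4(N+1)\log|z|\qquad(z\ne0).$$
By Fatou's lemma, this contradicts (A2). Hence $\bar u_k\to-\infty$.

By (A2) and (A3), the integral in (3) is locally uniformly bounded in $B_1\setminus\{0\}$. Thus $\rho_k\to0$ locally uniformly there, and $\mu_k\rightharpoonup m\delta_0$ with $m\ge N+1$. Taking $\xi=z$ near $0$ in (4) gives $(N+1)m=m^2$, so $m=N+1$. It also follows that $R_k\to0$, since $G(z,w)\to0$ as $|w|\to1$, uniformly for $z\in D$.

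In particular, no mass of $\nu_k$ escapes to infinity. Near $0$, its density is $O(|y|^{2N})$. Therefore
$$\int\psi\,d\nu_k\to\sum_{q^{N+1}=1}\psi(q)$$
for every $\psi$ continuous on $\mathbb C\setminus\{0\}$ with $|\psi|\le C(1+|y|^{-2N})$. The choices $\psi=|y|^{-s}$ and $\psi=y^{-N}\bar y$ give (5).

### Step 3. A recursion for the negative moments

Fix $\chi\in C_c^\infty(D)$ with $\chi=1$ on $B_{1/4}$. Suppressing the index $k$, put
$$n_j=\int z^{-j}\,d\mu_k.$$
For $1\le j\le N+1$, take $\xi=\chi z^{1-j}$ in (4), and use
$$\frac{z^{1-j}-w^{1-j}}{z-w}=-\sum_{i=1}^{j-1}z^{-i}w^{-(j-i)}.$$
The function $(1-\chi)z^{1-j}$ is Lipschitz on $D$ and vanishes on $B_{1/4}$. So the errors caused by the cutoff are $O(\mu_k(D\setminus B_{1/4}))=o(1)$. We obtain

$$(N+1-j)\,n_j+\sum_{i=1}^{j-1}n_in_{j-i}+\int z^{1-j}\chi\,\partial f_k\,d\mu_k=o(1).\tag{6}$$

The first $N$ equations control $n_1,\dots,n_N$. In the last equation the coefficient of $n_{N+1}$ is zero, so that equation is a constraint on $f_k$.

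Write
$$\chi\,\partial f_k=a+bz+c\bar z+O(|z|^2)\quad\text{on }D,$$
uniformly in $k$. The coefficients $a=\partial f_k(0)$, $b=\partial^2f_k(0)$ and $c=\frac14\Delta\log H_k(0)$ are bounded.

### Step 4. Conclusion

**Proof of (a).** Write $t_+=\max(t,0)$. We claim that
$$n_j=O(\varepsilon^{-(j-2)_+})\qquad(1\le j\le N).$$
For $j=1$ this is immediate from (6).

Let $2\le j\le N+1$, and assume the claim for smaller indices. Then $n_{j-1}$ and all the products $n_in_{j-i}$ are $O(\varepsilon^{-(j-3)_+})$. So (6) becomes

$$(N+1-j)\,n_j+\int z^{1-j}(\chi\,\partial f_k-a)\,d\mu_k=O(\varepsilon^{-(j-3)_+}).\tag{7}$$

By (5), the integral is $O(\varepsilon^{2-j})$. This proves the claim for $j\le N$.

For $j=N+1\ge3$, equations (7) and (5) give
$$b\,n_{N-1}+c\int z^{-N}\bar z\,d\mu_k=O(\varepsilon^{2-N}).$$
The first term is $O(\varepsilon^{2-N})$ by the claim. The integral has modulus $(N+1+o(1))\varepsilon^{1-N}$ by (5). Hence $c=O(\varepsilon)$.

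**Proof of (b).** For $N=1$, the two equations (6) read
$$n_1+2a=o(1),\qquad n_1^2+an_1+2b+2c\,\bar z_k/z_k=o(1).$$
Thus $a^2+b+c\,\bar z_k/z_k\to0$. Since the harmonic functions $R_k$ tend to zero, $a^2+b=\partial^2h_k(0)/h_k(0)+o(1)$.

**Proof of (c).** Put $g_k(z)=\sum_{i=1}^{N+1}\partial^if_k(0)z^i/i!$. We may assume that $g_k$ converges to a polynomial $g$. By hypothesis, the Taylor polynomial of $\partial f_k$ of degree $N$ contains no $\bar z$. So $\chi\,\partial f_k=g_k'+O(|z|^{N+1})$.

We know that $n_0\to N+1$ and $\int|z|\,d\mu_k\to0$. By (6) and induction, $n_1,\dots,n_N$ converge. Put $Y(z)=\sum_{j=0}^N(\lim n_j)z^j$. The limits of the equations (6) say, coefficient by coefficient, that
$$Y^2-(N+1)Y-zY'+zg'Y=O(z^{N+2}).$$
For $Q=e^g/Y$, this means
$$(N+1)Q-zQ'=e^g+O(z^{N+2}).$$
The left side has no $z^{N+1}$ term. Hence $(e^g)^{(N+1)}(0)=0$. Since $R_k\to0$, this number is the limit of $\partial^{N+1}h_k(0)/h_k(0)$. ∎

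## 4. Proof of Theorem 3

Necessity follows from Theorem 2. For sufficiency we use the following special case of the existence theorem of [EGP]. That theorem allows $V$ to vanish, and applies more generally to stable critical sets.

**(EGP)** Let $V\ge0$ be smooth on $\overline B_1$. On configurations of distinct points of $B_1\cap\{V>0\}$, define
$$\mathcal F(\zeta)=\sum_l\log V(\zeta_l)+2\sum_{l,m}\log|1-\zeta_l\bar\zeta_m|-4\sum_{l<m}\log|\zeta_l-\zeta_m|.$$
Let $p=(p_0,\dots,p_N)$ be a nondegenerate critical point of $\mathcal F$. Then, along a sequence $\lambda\to0^+$, there are solutions of
$$-\Delta w_\lambda=\lambda Ve^{w_\lambda}\ \text{ in }B_1,\qquad w_\lambda=0\ \text{ on }\partial B_1,$$
with $\lambda Ve^{w_\lambda}\rightharpoonup8\pi\sum_l\delta_{p_l}$ on $\overline B_1$. They are locally uniformly bounded away from the points $p_l$.

Assume (2). Put $f=\log h$ and write $\partial f=a+bz+c\bar z+O(|z|^2)$.

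**Lemma 5.** *For small $\varepsilon>0$, there are distinct points $p_0,\dots,p_N$ with $|p_l|=(1+o(1))\varepsilon$, and a real quadratic polynomial $e_\varepsilon\to0$, such that $F=f+e_\varepsilon$ satisfies*

$$\partial F(p_l)+\frac N{p_l}=\sum_{m\ne l}\frac2{p_l-p_m}\qquad(0\le l\le N).\tag{8}$$

*Proof for $N=1$.* Condition (2) says that $|a^2+b|=|c|$. So there is $d$ with $|d|=\varepsilon$ and $(a^2+b)d+c\bar d=0$. Take the two points $p_\pm=\pm d+ad^2$. Then
$$\frac2{p_\pm-p_\mp}-\frac1{p_\pm}=\frac a{1\pm ad}=a\mp a^2d+O(\varepsilon^2)=\partial f(p_\pm)+O(\varepsilon^2).$$
Interpolate the two discrepancies by an affine function $\alpha+\beta z$. Then $\alpha,\beta=O(\varepsilon)$, and $e_\varepsilon=\operatorname{Re}(2\alpha z+\beta z^2)$ gives (8).

*Proof for $N\ge2$.* Now $c=0$. For $q\in\mathbb C^{N+1}$, put
$$\Phi_0(q)=2N\sum_l\log|q_l|-4\sum_{l<m}\log|q_l-q_m|,\qquad P_q(y)=\prod_l(y-q_l).$$
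With $LP=yP''-NP'$, we have
$$\frac{\partial\Phi_0}{\partial q_l}=-\frac{(LP_q)(q_l)}{q_lP_q'(q_l)}.$$
Let $\omega=e^{2\pi i/(N+1)}$. On the circle $\Gamma=\{e^{i\theta}(1,\omega,\dots,\omega^N)\}$ we have $LP_q\equiv0$. So $\Gamma$ consists of critical points of $\Phi_0$.

At $q\in\Gamma$, variations $\dot q$ correspond bijectively to variations $\dot P$ of degree at most $N$. Such a variation lies in the kernel of the Hessian exactly when $L\dot P$ vanishes at all the $q_l$, that is, when $L\dot P\equiv0$. Since $Ly^j=j(j-1-N)y^{j-1}$, this means that $\dot P$ is constant. Thus the kernel is $\mathbb Cq$. In particular, on the sphere $\Sigma=\{\sum|q_l|^2=N+1\}$, the Hessian is nondegenerate in the directions normal to $\Gamma$.

The functions
$$\Phi_\varepsilon(q)=\Phi_0(q)+\sum_l\big(f(\varepsilon q_l)-f(0)\big)$$
converge smoothly to $\Phi_0$ near $\Gamma$. Use tubular coordinates $(\theta,x)$ around $\Gamma$ in $\Sigma$. The implicit function theorem solves $\nabla_x\Phi_\varepsilon=0$ by a periodic function $x=x_\varepsilon(\theta)\to0$. A maximum of $\theta\mapsto\Phi_\varepsilon(\theta,x_\varepsilon(\theta))$ then gives a critical point $q$ of $\Phi_\varepsilon|_\Sigma$, at distance $o(1)$ from $\Gamma$.

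By the Lagrange multiplier rule, $p=\varepsilon q$ satisfies (8) with $F=f+t|z|^2$ for some real $t$. It remains to show that $t\to0$. Multiply (8) by $p_l$ and by $p_l^2$, and sum over $l$:
$$\sum p_l\,\partial F(p_l)=0,\qquad\sum p_l^2\,\partial F(p_l)=N\sum p_l.$$
Since $N\ge2$, we have $\sum\omega^{2l}=0$, so $\sum p_l^2=o(\varepsilon^2)$. The second identity then gives $\sum p_l=o((1+|t|)\varepsilon^2)$. The first reads
$$a\sum p_l+b\sum p_l^2+t(N+1)\varepsilon^2=O(\varepsilon^3).$$
Hence $t=o(1+|t|)$, and so $t\to0$. ∎

**End of the proof of Theorem 3.** With $p$ and $F$ from Lemma 5, define $H_\varepsilon$ by
$$\log H_\varepsilon(z)=F(z)-4\sum_m\log|1-z\bar p_m|+\sigma\prod_m|z-p_m|^2,$$
and put $V=|z|^{2N}H_\varepsilon$.

In $\nabla\mathcal F(p)$, the second term of $\log H_\varepsilon$ cancels the middle sum of $\mathcal F$, and the third term contributes nothing. So (8) says that $p$ is a critical point of $\mathcal F$. The third term adds $\sigma$ times a positive definite matrix to the Hessian. Hence $p$ is nondegenerate for all but finitely many $\sigma$, and we fix such a $\sigma\in(0,\varepsilon)$. Then $H_\varepsilon\to h$ in $C^\infty(\overline B_1)$.

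For each fixed small $\varepsilon$, apply (EGP). The function $u=w_\lambda+\log\lambda$ solves (1) with coefficient $H_\varepsilon$ and is constant on $\partial B_1$. Choose $\lambda$ so small that:

- the total mass is at most $8\pi(N+2)$;
- $u\le0$ on $\{2\varepsilon\le|z|\le1-\varepsilon\}$;
- $u(z)+2(N+1)\log|z|\ge1/\varepsilon$ at some point with $\varepsilon/2<|z|<2\varepsilon$.

The last condition can be met because mass concentrates at $p_0$. Taking $\varepsilon=1/k$ gives the required non-simple sequence. ∎
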